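\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\partial_t}

\title{The Lewin--Rota Nodari conjecture for the double-power\\
nonlinear Schr\"odinger equation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $d\ge2$ and $1<q<p$, let $M(\lambda)$ be the mass of the positive
decaying solution of
\[
 -\Delta u+\lambda u=u^q-u^p\quad\text{in }\R^d .
\]
Lewin and Rota Nodari conjectured that $M'$ has at most one zero. This was
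known for $q\le1+4/d$ and for $q$ slightly larger. We prove it in all
dimensions and for all exponents, including the Sobolev-supercritical ones:
every critical point of $M$ is a nondegenerate minimum.

This gives the number of positive-frequency solutions at each mass. It also
shows that energy minimizers of fixed mass are unique up to phase and
translation, which was a further conjecture of the same authors.

The proof shows that, at a critical point of $M$, the function
$\partial_\lambda u/u$ is concave in $-ru'/u$. We then write $M''$ as the
integral of an explicit kernel against this concavity.
\end{abstract}

\section{Introduction}
Let $d\ge2$, $1<q<p$ and $a>0$. We ask how many pairs $(\lambda,u)$ with
$\lambda>0$ solve
\begin{equation}\label{eq:main}
 -\Delta u+\lambda u=u^q-u^p\ \text{ in }\R^d,\qquad u>0,\qquad
 u(\infty)=0,\qquad \int_{\R^d}u^2\dd x=a .
\end{equation}
Solutions that differ by a translation are identified. Each pair gives a
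standing wave $e^{i\lambda t}u(x)$ of
\[
 i\partial_t\psi=-\Delta\psi-|\psi|^{q-1}\psi+|\psi|^{p-1}\psi ,
\]
whose energy is
\[
 \mathcal E(\psi)=\int_{\R^d}\Big(\frac{|\nabla\psi|^2}2
 -\frac{|\psi|^{q+1}}{q+1}+\frac{|\psi|^{p+1}}{p+1}\Big)\dd x .
\]
We write $q_S=1+4/(d-2)$ for the Sobolev exponent, with $q_S=\infty$ if $d=2$.

\subsection{The branch and its endpoints}
Put $f(s)=s^q-s^p-\lambda s$. We use three results of Lewin and Rota Nodari
\cite[Theorems~2--4]{LRN}.
\begin{enumerate}
\item[(F1)] There is $\lambda_*>0$ such that, for $\lambda>0$, the equation
$-\Delta u=f(u)$ has a positive decaying solution exactly when
$\lambda<\lambda_*$. This solution $u_\lambda$ is unique up to translation,
radially decreasing and less than one. The operator
$L=-\Delta-f'(u_\lambda)$ has no radial kernel.
\item[(F2)] The mass $M(\lambda)=\int u_\lambda^2\dd x$ and its derivative
tend to $+\infty$ as $\lambda\uparrow\lambda_*$.
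\item[(F3)] Let $q>1+4/d$. Then $M(0+)$ is finite exactly when $d\ge5$ and
$q>q_S$. If $d\le6$ or $q\le q_S$, then $M'<0$ near zero. In the remaining
cases $M'(0+)$ exists and is finite.
\end{enumerate}
By (F1), solving \eqref{eq:main} amounts to solving $M(\lambda)=a$. The sign
of $M'$ also decides orbital stability whenever the criterion of Grillakis,
Shatah and Strauss \cite{GSS} applies.

\subsection{Earlier work and the new exponent ranges}
Conjecture~1 of \cite{LRN} states that $M'$ vanishes at most once, for all
$d\ge2$ and $1<q<p$. It extends conjectures for particular powers made by
Killip, Oh, Pocovnicu and Visan \cite{KOPV}, Carles and Sparber \cite{CS},
and Ricaud \cite{Ric1}. Conjecture~3 of \cite{LRN} states that minimizers of
$\mathcal E$ at fixed mass are unique.

For $q\le1+4/d$ the answer is known:
\begin{enumerate}
\item[(F4)] If $d\ge2$, $1<q<p$ and $q\le1+4/d$, then $M'>0$ on $(0,\lambda_*)$.
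\end{enumerate}
Luo \cite[Theorem~2.1]{Luo} proved this for $d=3$. The other dimensions are
due to Ricaud \cite[Theorem~1.1]{Ric2} and Hajaiej \cite{Haj}. For $q$
sufficiently close to $1+4/d$ from above, a unique minimum was obtained in
\cite[Theorem~3.1]{Luo} for $d=3$ and in \cite{Haj} for all $d$. The preprints
\cite{ZZ,ZWZ} address the cubic--quintic equation in $\R^3$. The general case
$q>1+4/d$ is listed as open in both \cite{Luo} and \cite{Haj}.

We prove that, for every $d\ge2$ and every $p>q>1+4/d$,
\[
 M'(\lambda)=0\quad\Longrightarrow\quad M''(\lambda)>0
\]
(Theorem~\ref{thm:main}). With (F4), this proves Conjecture~1. The solution
counts follow (Theorem~\ref{thm:count}), and so does Conjecture~3
(Theorem~\ref{thm:min}). Table~\ref{tab} lists the conclusions by exponent range.

\begin{table}[ht]\centering\small
\begin{tabular}{@{}L{.25\linewidth}L{.35\linewidth}L{.33\linewidth}@{}}
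\toprule
Range & Known before & Proved here\\\midrule
$q>1+4/d$, with $d\le6$ or $q\le q_S$
& At least one minimum \cite{LRN}. Exactly one for $q$ near $1+4/d$
\cite{Luo,Haj}.
& Exactly one critical point, a nondegenerate minimum.\\
$d\ge7$, $q>q_S$
& $M'(0+)$ is finite \cite{LRN}. It is negative for all $p$ when $q$ is near
$q_S$ \cite{Haj}.
& At most one critical point. There is one if $M'(0+)<0$ and none if
$M'(0+)>0$.\\
Minimizers, $q>1+4/d$
& Unique outside finitely many masses \cite{LRN}, and for $q$ near $1+4/d$
\cite{Haj}.
& Unique at every mass for which they exist.\\\bottomrule
\end{tabular}
\caption{The mass curve and the minimizers for $p>q>1+4/d$.}\label{tab}
\end{table}

Counting solutions by finding the direction of every turning point is a
classical method on balls \cite{OS}. It was recently applied to the mass curve
for two focusing powers \cite{Foc}. Comparing solutions of the linearized
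equation with $u$ and $ru'$, and using the monotonicity of $-ru'/u$, are
standard in uniqueness theory \cite{Kwong,KZ,OS}. The new ingredients are the
concavity in Proposition~\ref{prop:concave}, the formula for $M''$ in
Proposition~\ref{prop:kernel}, and the pointwise alternative in
Lemma~\ref{lem:alt}.

One question is left open. For $d\ge7$ and $q>q_S$, Conjecture~2 of \cite{LRN}
also predicts that a single threshold in $p$ separates the two possible
shapes. Hajaiej \cite{Haj} showed that no finite threshold exists for $q$ near
$q_S$. We do not determine the sign of $M'(0+)$ as a function of $(p,q)$, nor
which shape occurs when $M'(0+)=0$.

\section{\texorpdfstring{At most one critical point for $1<q<p$}{At most one critical point}}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $1+4/d<q<p$. Then $M''(\lambda)>0$ at every zero of $M'$ in
$(0,\lambda_*)$. Consequently, for all $d\ge2$ and all $1<q<p$, the function
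$M'$ has at most one zero.
\end{theorem}

In this section we reduce the theorem to the positivity of one integral.
Section~\ref{sec:high} proves this positivity for $d\ge5$, and
Section~\ref{sec:low} treats $d\le4$.

\subsection{The profile in logarithmic variables}
Fix $\lambda$ and write $u=u_\lambda$ and $w=\partial_\lambda u_\lambda$. Set
\[
 n=d-2,\qquad \alpha=q-1,\qquad \beta=p-1,\qquad
 g(s)=s^\alpha-s^\beta-\lambda,\qquad g_j=(s\partial_s)^jg .
\]
Thus $f(s)=sg(s)$ and
\begin{equation}\label{eq:g2}
 g_2=(\alpha+\beta)g_1-\alpha\beta(g+\lambda).
\end{equation}
The functions $g$ and $g_j$ are evaluated at $u$ unless another argument is
shown. We use the variable $t=\log r$. A dot means $\dt$, and $\int^t$ means
integration in this variable from $-\infty$ to $t$. Define
\[
 Y=-\frac{\dot u}u,\quad H=\dot Y,\quad \omega=r^nu^2,\quad \mu=r^du^2,\quad
 \sigma=Y\mu,\quad \Omega=Y^2\omega,\quad z=\frac{r^2g}Y .
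\]
Then $\dot\omega=(n-2Y)\omega$ and $\dot\mu=(d-2Y)\mu$. The radial equation gives
\begin{equation}\label{eq:ric}
 H=Y^2-nY+r^2g,\qquad \dt(\omega H)=\mu(2g-Yg_1),\qquad
 \dot\Omega=(2z-n)\Omega .
\end{equation}
We have $g(u(0))>0$. Along the profile $g$ changes sign exactly once, at a
point $t_g$, and $g_1>0$ on $[t_g,\infty)$. As usual, $Y/r\to\sqrt\lambda$ at
infinity, so $u$ decays exponentially in $r$.

\begin{lemma}\label{lem:profile}
The following three functions are positive along the profile:
\[
 W=g_1^2-gg_2,\qquad P=dH-2r^2g=nH-2Y(n-Y),\qquad H .
\]
Also $W(u(0))>0$.
\end{lemma}
\begin{proof}
We have $W(s)=(\beta-\alpha)^2s^{\alpha+\beta}+\lambda g_2(s)$. This is affine
in $\lambda$ and positive at $\lambda=0$. Let $\lambda_1>\lambda$ be the
maximum of $s^\alpha-s^\beta$, attained at $s_1$, and put $y=s/s_1$. With
$\lambda_1$ in place of $\lambda$, $W(s)$ becomes a positive multiple of
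$(\beta-\alpha)y^\beta+\alpha-\beta y^{\beta-\alpha}$. This is nonnegative by
the arithmetic--geometric mean inequality. Hence $W(s)>0$ for all $s>0$.

By \eqref{eq:ric}, $\dt(\omega P)=\sigma(4g-ng_1)$. The right side is negative
for $t>t_g$. For $t<t_g$ we have $\dt(g_1/g)=YW/g^2>0$. So $\dt(\omega P)$
changes sign at most once, from positive to negative. Since $\omega P$ tends
to zero at both ends, $P>0$.

This gives $H>0$ for $t\le t_g$. For $t>t_g$ the function $\omega H$ decreases
to zero by \eqref{eq:ric}, so it is positive there too.
\end{proof}

The next formula is the analogue of \cite[Lemma~6.4]{Luo}. We include a proof
because $f''$ may be singular at zero.

\begin{lemma}\label{lem:second}
We have $|w|\le C_0(1+r)u$, locally uniformly in $\lambda$, and
\begin{equation}\label{eq:second}
 M''(\lambda)=2\int_{\R^d}\big(3w^2-f''(u)w^3\big)\dd x .
\end{equation}
\end{lemma}
\begin{proof}
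By (F1) and the implicit function theorem, $u_\lambda$ is $C^1$ in $\lambda$
with values in $H^1\cap L^\infty$, and $Lw=-u$. For large $r$ we have
$f'(u)<0$ and $L(-ru')=-2f(u)\ge\lambda u$. The maximum principle then bounds
$|w|$ by a multiple of $r|u'|=Yu$ there. Also $Y\le d-1+\sqrt\lambda\,r$.
Indeed, where the difference $y=Y-(d-1)-\sqrt\lambda\,r$ is positive it
satisfies $\dot y\ge y^2$, and it would blow up. This proves the bound on $w$.

Let a tilde denote the same objects at a nearby frequency $\tilde\lambda$. The
equations $Lw=-u$ and $\tilde L\tilde w=-\tilde u$ give
\[
 \tfrac12\big(M'(\tilde\lambda)-M'(\lambda)\big)
 =\int(\tilde u-u)(\tilde w+w)\dd x+\int w\,(\tilde L-L)\tilde w\dd x .
\]
The $\lambda$-derivative of the potential in $L$ is $1-f''(u)w=O(1+r)$. Divide
by $\tilde\lambda-\lambda$ and use dominated convergence.
\end{proof}

\subsection{Concavity of the frequency derivative}
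From here to the end of Section~\ref{sec:low} we assume
\[
 q>1+4/d,\qquad M'(\lambda)=2\int uw\dd x=0 .
\]
Define
\[
 \phi=\frac wu,\qquad C=-\frac{\dot\phi}H,\qquad A=\phi+YC,\qquad
 c=\frac w{\dot u}=-\frac\phi Y,\qquad v=\dot c,\qquad b=c+v .
\]
Since $H>0$, we may regard $\phi$ as a function of $Y$. Its tangent line has
slope $-C$ and intercept $A$. We have
\begin{equation}\label{eq:AC}
 \dot A=Y\dot C,\qquad c=C-\frac AY,\qquad v=\frac{AH}{Y^2}.
\end{equation}
The equation $Lw=-u$ takes the equivalent forms
\begin{equation}\label{eq:lin}
 \dt(\omega HC)=\mu(g_1\phi-1),\qquad H\dot C=r^2h,\qquad
 \dt(\Omega v)=-\sigma(1+2gc),
\end{equation}
where $h=g_1A-2gC-1$.

Near the origin $A$ and $C$ are smooth functions of $r^2$. Denote their
central values by $A_o=w(0)/u(0)$ and $C_o$. Since $H\dot C=O(r^4)$, the
function $h$ vanishes at the origin. At infinity we use
\[
 \omega H=\int_t^\infty\mu(Yg_1-2g),\qquad
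 \omega HC=\int_t^\infty\mu(1-g_1\phi).
\]
L'H\^opital's rule gives $H\sim\sqrt\lambda\,r$ and
\begin{equation}\label{eq:infty}
 C\to\frac1{2\lambda},\qquad c\to\frac1{2\lambda}\qquad(t\to\infty).
\end{equation}
So $A,\phi,v$ and $\dot C$ grow at most polynomially in $r$. All boundary
terms at $+\infty$ below therefore vanish, by the exponential decay of $u$.
Since $\int uw\dd x=0$, the function $c$ is negative somewhere.

\begin{proposition}\label{prop:concave}
The functions $A$ and $C$ are strictly increasing in $t$. If $A_o<0$, then
$g_1(u(0))<0$.
\end{proposition}
\begin{proof}
Step 1. We derive two monotonicity formulas. Let $\Phi=\omega Hh$. By
\eqref{eq:ric} and \eqref{eq:lin}, $\dot\Phi=-\omega HY(g_2A-2g_1C)$. Put
$A_*=g_1/W$ and $C_*=g_2/(2W)$. Then
\begin{equation}\label{eq:Phi}
 \dt\frac\Phi g=\frac{\omega HYW}{g^2}(A-A_*),\qquad
 \dt\frac\Phi{g_1}=\frac{2\omega HYW}{g_1^2}(C-C_*).
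\end{equation}
With $W_1=g_2^2-g_1g_3=\alpha\beta(\beta-\alpha)^2u^{\alpha+\beta}>0$, we also have
\[
 \dot A_*=\frac{YgW_1}{W^2},\qquad \dot C_*=\frac{Yg_1W_1}{2W^2},\qquad
 C_*(+\infty)=\frac1{2\lambda}.
\]

Step 2. We show that $h\ge0$. Suppose that $(t_1,t_2)$ is a component of
$\{h<0\}$, where $t_1=-\infty$ is allowed. Then $\Phi\to0$ at $t_1$, and $A$
and $C$ decrease on $(t_1,t_2)$.

Assume first that $g_1>0$ at $t_1$, and hence at all later points. Then
$C-C_*$ decreases on $(t_1,t_2)$. As $\Phi/g_1$ starts at zero and is
negative, \eqref{eq:Phi} forces $C<C_*$ on the whole component. So $\Phi/g_1$
decreases and $t_2=\infty$. Then $C-C_*$ cannot tend to zero, contrary to
\eqref{eq:infty}.

Thus $g_1\le0$ at $t_1$, and $t_1<t_g$. The same argument with $\Phi/g$ shows
that $A<A_*$ on $(t_1,\min\{t_2,t_g\})$ and that $t_2\ge t_g$. In particular
$A(t_1)\le A_*(t_1)\le0$. Every component contains a left neighborhood of
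$t_g$, so there is only one, and $A$ is nondecreasing before $t_1$. It follows
that $A\le0$ on $(-\infty,t_g]$, so $c$ is nonincreasing there.

By \eqref{eq:infty}, $c$ then has a negative minimum at some point $t\ge t_g$.
At that point $v=0$, $\dot v\ge0$ and $gc\ge0$. This contradicts the last
equation in \eqref{eq:lin}.

Step 3. If $h$ vanished on an interval, then $A$ and $C$ would be constant
there. Linear independence of $1,u^\alpha,u^\beta$ would give
$\alpha A=2C=\beta A$, hence $h=-1$. This proves strict monotonicity.

Finally, $\Phi/g$ is nonnegative near $-\infty$ and tends to zero there. By
\eqref{eq:Phi}, $A_o\ge g_1(u(0))/W(u(0))$, which gives the last assertion.
\end{proof}

\subsection{The curvature at a critical frequency}
Let $\mathcal X=\operatorname{span}\{u,\dot u,w\}$. Since $Lu=-g_1u$,
$L\dot u=2f(u)$ and $Lw=-u$, each $\xi\in\mathcal X$ satisfies
$L\xi=F_\xi(u)$, where $F_\xi(s)$ is a linear combination of $s,s^q,s^p$. Define
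\begin{gather*}
 c_\xi=\xi/\dot u,\qquad v_\xi=\dot c_\xi,\qquad b_\xi=c_\xi+v_\xi,\qquad
 \mu_\xi=-r^duF_\xi(u),\qquad \sigma_\xi=Y\mu_\xi,\\
 N_\xi=\omega Y\big[nv_\xi-2(n-Y)b_\xi\big],\qquad
 D_\xi=\Omega v_\xi^2\big(3v_\xi+(d+2)c_\xi\big)+(d+2)\sigma_\xi c_\xi^2 .
\end{gather*}
For $\xi=w$ we omit the subscript, in agreement with the earlier notation.
Differentiating the Wronskian $\Omega v_\xi$ of $\dot u$ and $\xi$, and using
$z=H/Y+n-Y$, we obtain
\begin{equation}\label{eq:wr}
\begin{gathered}
 \dt(\Omega v_\xi)=-2z\Omega c_\xi-\sigma_\xi,\qquad
 \dt(\Omega b_\xi)=\Omega(v_\xi-nc_\xi)-\sigma_\xi,\\
 \dot N_\xi=\omega Pv_\xi+(n-2Y)\mu_\xi .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:cubic}
Let $V=r^2f'(u)$. For $\xi\in\mathcal X$ we have
\[
 -r^d\big(f''(u)\xi^3+3F_\xi'(u)\xi^2\big)=D_\xi-\dot B_\xi,
\]
where
\[
 B_\xi=3\sigma_\xi c_\xi^2+\Omega\big[(V+z^2+(2-n)z)c_\xi^3
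 +(3z+2-n)c_\xi^2v_\xi+3c_\xi v_\xi^2\big].
\]
\end{lemma}
\begin{proof}
We drop the subscript in this proof. The left side equals
\[
 -\Omega c^3(\dot V-2V)-3c^2\big(\dot\sigma-(2+z)\sigma\big).
\]
Add the derivative of
$3\sigma c^2+\Omega[(V+z^2+(2-n)z)c^3+3zc^2v]$. By \eqref{eq:wr} and
$\dot z=dz-z^2-V$, the result is
\[
 2z\Omega\big[(2-n)c^3+6c^2v+3cv^2\big]+6\sigma c(c+v).
\]
Now add three times the first and $2-n$ times the second of the identities
\begin{align*}
 \dt(\Omega cv^2)&=\Omega\big[v^3-4zc^2v-(2z-n)cv^2\big]-2\sigma cv,\\
 \dt(\Omega c^2v)&=\Omega\big[2cv^2-2zc^3\big]-\sigma c^2 .
\end{align*}
All terms containing $z$ cancel, and what remains is $D$.
\end{proof}

Since $\int uw\dd x=0$, we may set
\[
 S=\int^t\mu\phi=\int_t^\infty\sigma c .
\]
By \eqref{eq:wr},
\begin{equation}\label{eq:S}
 \dot S=-\sigma c,\qquad \dt(S-\Omega bc)=\Omega\big((d-1)c^2-b^2\big).
\end{equation}
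Our kernel is
\begin{equation}\label{eq:K}
\begin{aligned}
 K&=\Omega v^2+\phi(N-2\mu)+(d+2-2Y)S\\
  &=\Omega(v^2+ncv+2nc^2)+2\sigma c+(d+2)S-2Y(\Omega bc+S).
\end{aligned}
\end{equation}
Near the origin $H/Y=2+O(r^2)$, so $N=O(r^d)$ and $K=\omega(4A_o^2+O(r^2))$.

\begin{proposition}\label{prop:kernel}
We have
\begin{gather}
 \dt\frac KY=-\frac H{Y^2}\Big[\Omega v\big(3v+(d+2)c\big)+(d+2)S\Big],
 \label{eq:Kdot}\\
 K\dot C=D+\dt\Big((d+2)Sc+\frac{AK}Y\Big),\label{eq:KD}
\end{gather}
and
\begin{equation}\label{eq:curv}
 M''(\lambda)=2|\mathbb S^{d-1}|\int_\R K\dot C\dd t .
\end{equation}
\end{proposition}
\begin{proof}
Let $Q=v^2+2cv-nc^2$. By \eqref{eq:wr},
\begin{align*}
 \dt\big(\Omega(v^2+ncv+2nc^2)\big)&=-2(z-n)\Omega Q-\sigma(2v+nc),\\
 \dt(\Omega bc+S)&=\Omega Q-2\sigma c .
\end{align*}
Together with $\dot\sigma=(d-2Y+H/Y)\sigma$, these give
\[
 \dot K=\frac HY\big[-2\Omega Q+2\sigma c-2Y(\Omega bc+S)\big],
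\]
which is \eqref{eq:Kdot}. Multiplying \eqref{eq:Kdot} by $A$ and using
\eqref{eq:AC} gives \eqref{eq:KD}. By Lemma~\ref{lem:cubic},
\begin{equation}\label{eq:total}
 r^d\big(3w^2-f''(u)w^3\big)=K\dot C-\dot\Gamma,\qquad
 \Gamma=B+(d+2)Sc+AK/Y .
\end{equation}
In view of \eqref{eq:second}, it remains to show that $\Gamma\to0$ at the origin.

Taylor expansion gives $\Gamma=r^{d-4}(\Gamma_0+\Gamma_1r^2+O(r^4))$, which
suffices for $d\ge5$. In any dimension, \eqref{eq:total} gives
$\dot\Gamma=O(r^d)$, so
\[
 (d-4)\Gamma_0=(d-2)\Gamma_1=0 .
\]
The identity \eqref{eq:total}, with $S=\int^t\mu\phi$, is local. It holds near
$r=0$ for the regular solutions of the two radial equations with the given
values $u(0),w(0)$ and any real $d>1$. The coefficients $\Gamma_0$ and
$\Gamma_1$ are continuous in $d$, so they vanish for every $d$.
\end{proof}

Although $\dot C\ge0$, we do not claim that $K$ is nonnegative. The next two
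sections control the intervals on which it may be negative.

\section{\texorpdfstring{Positive curvature for $d\ge5$}{Positive curvature for d >= 5}}\label{sec:high}

\begin{theorem}\label{thm:high}
If $d\ge5$, $1+4/d<q<p$ and $M'(\lambda)=0$, then $M''(\lambda)>0$.
\end{theorem}

Let $\tau$ be the zero of $A$ if $A_o<0$, and put $\tau=-\infty$ otherwise.
In the first case the zero exists, because $c$ must increase somewhere. Thus
$v<0$ before $\tau$ and $v>0$ after $\tau$.

We first bound the part of \eqref{eq:curv} before $\tau$ by a boundary term.
After $\tau$ we write the integrand in two ways and show that at each point
one of them is positive. The boundary terms at $\tau$ cancel exactly. We use
the exterior quantities
\[
 \Sigma=\int_t^\infty\sigma,\qquad m=\int_t^\infty\mu,\qquad
 T=\Sigma-Ym,\qquad \bar c=\frac S\Sigma .
\]
Since $Y$ increases, $T>0$. Integrating $\dot\mu=d\mu-2\sigma$ and using $T>0$
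gives
\begin{equation}\label{eq:tail}
 2\Sigma=\mu+dm,\qquad \frac\sigma\Sigma\ge(2Y-d)_+ .
\end{equation}

\subsection{\texorpdfstring{The inner interval when $w(0)<0$}{The inner interval}}

\begin{lemma}\label{lem:harnack}
If $A_o<0$, then on $(-\infty,\tau]$ we have $C<0$, $H>2Y$ and
\begin{equation}\label{eq:harnack}
 0\le\dot C\le2|C|-\frac8d|A| .
\end{equation}
\end{lemma}
\begin{proof}
At $\tau$ we have $C=c=\min c<0$, so $C<0$ on the whole interval. Put
$J=-\int^t\sigma g_1$. By \eqref{eq:ric} and $\dt(\omega Y)=\mu g-\Omega$,
\begin{equation}\label{eq:J}
 J=\omega H-2\int^t\mu g\le\omega(H-2Y).
\end{equation}

Fix $t\le\tau$, let $\delta=|A(t)|$, and take $\xi=w+\delta u$. Then
$v_\xi=(A+\delta)H/Y^2$ is negative before $t$. At $t$ we have $v_\xi=0$ and
$c_\xi=C$. Also $\mu_\xi=(1+\delta g_1)\mu$, so
$\dot\mu_\xi=(d-2Y)\mu_\xi-\delta\sigma g_2$. Since $P>0$, the last identity
in \eqref{eq:wr} gives, at the point $t$,
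\[
 2\omega Y(n-Y)|C|=N_\xi\le\int^t(n-2Y)\mu_\xi
 =\mu_\xi-2\int^t\mu_\xi+\delta\int^t\sigma g_2 .
\]
The first equation in \eqref{eq:lin} gives
\[
 \omega H|C|=\int^t(\mu_\xi-\dot Jc_\xi)=\int^t\mu_\xi+J|C|+\int^tJv_\xi .
\]
The second reads $\omega H\dot C=2\omega H|C|+N_\xi-\mu_\xi$ at $t$. Finally,
$g_2\le(\alpha+\beta)g_1$ by \eqref{eq:g2}, because $u<1$. Combining these
relations, we find
\begin{equation}\label{eq:key}
 0\le\omega H\dot C\le\big(2|C|-(\alpha+\beta)|A|\big)J+2\int^tJv_\xi .
\end{equation}

By Proposition~\ref{prop:concave}, $J>0$ near $-\infty$. At a first zero
$t\le\tau$ of $J$, the right side of \eqref{eq:key} would be negative. Hence
$J>0$ on $(-\infty,\tau]$, and \eqref{eq:J} gives $H>2Y$ and $J\le\omega H$.
The coefficient of $J$ in \eqref{eq:key} must now be positive. Since
$\alpha+\beta>8/d$, we obtain \eqref{eq:harnack}.
\end{proof}

\begin{lemma}\label{lem:inner}
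Suppose $A_o<0$. Then $0<\Omega bc\le2S$ at $\tau$, and
\begin{equation}\label{eq:inner}
 \int_{-\infty}^\tau K\dot C\dd t\ge-(d+2)\,S(\bar c-c)\big|_{t=\tau}.
\end{equation}
\end{lemma}
\begin{proof}
On $(-\infty,\tau]$ put
\[
 e=\frac2d|A|,\qquad \kappa=|C|-e,\qquad \hat S=S+\frac12\mu e .
\]
Then \eqref{eq:harnack} reads $0\le\dot C\le2(\kappa-e)$. Note that
$\phi=Y|C|-|A|$.

Step 1. We show that $\hat S>0$ and $\Omega bc\le2\hat S$. Differentiation gives
\begin{equation}\label{eq:Shat}
 \dt\hat S=\sigma\Big(\kappa-\frac{\dot C}d\Big)
 \ge\sigma\Big(\kappa-\frac{\kappa-e}2\Big)=\frac12\sigma|C| .
\end{equation}
As $|C|$ decreases, $2\hat S\ge|C|\int^t\sigma>0$. Next consider
\[
 X=-\Omega b-\omega Y|A|=\omega(H-2Y)|A|+\Omega|C|\ge\Omega|C| .
\]
In particular $b<0$. By \eqref{eq:wr},
$\dot X=\sigma+\Omega(\dot C+2|A|-n|C|)$. Inequality \eqref{eq:harnack} gives
$|A|\le d|C|/4$, and then $\dot C+2|A|\le d|C|/2\le n|C|$. Hence
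$X\le\int^t\sigma$.

If $c\ge0$, then $\Omega bc\le0$. If $c<0$, then $|c|=|C|-|A|/Y$, and
\[
 \Omega bc=|c|X+\Omega|c|\big(|C|-|c|\big)\le|C|X\le2\hat S .
\]
At $\tau$ we have $\hat S=S$ and $b=c<0$. This proves the first assertion.

Step 2. We construct a primitive. Let $\Psi=\hat S(\kappa+\hat S/\Sigma)$. It
tends to zero at $-\infty$ and equals $S(\bar c-c)$ at $\tau$. So it suffices
to prove $K\dot C+(d+2)\dot\Psi\ge0$. We have
$\dot\kappa=-(1-2Y/d)\dot C$. By \eqref{eq:tail} and \eqref{eq:Shat},
\begin{equation}\label{eq:Psi}
 K\dot C+(d+2)\dot\Psi\ge(d+2)\big[\sigma\kappa^2+|C|(2Y-d)_+\hat S\big]
 +\hat K\dot C,
\end{equation}
where
\begin{align*}
 \hat K&=K-(d+2)\Big[\frac{\sigma\kappa}d+\Big(1-\frac{2Y}d\Big)\hat S\Big]\\
 &=\Omega v^2+\phi N+\frac nd\mu|A|+\frac4dY\hat S
   -\sigma\Big[\Big(3+\frac2d\Big)\kappa+e\Big].
\end{align*}

Step 3. We bound $\hat K$ from below. Since $v\le0$ and $\int^t\mu\ge\mu/d$,
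\eqref{eq:wr} gives
\[
 N\le\mu-2\int^t\mu\le\frac nd\mu .
\]
If $\phi\le0$, then $|\phi|\le|A|$, and so $\phi N\ge-\frac nd\mu|A|$. If
$\phi>0$, then $0<\Omega bc\le2\hat S$, and
\[
 \Omega v^2+\phi N=\Omega\big[(v-c)^2+(d-5)c^2\big]-(2Y-d)\Omega bc
 \ge-2(2Y-d)_+\hat S .
\]
In both cases
\[
 \hat K\ge-2(2Y-d)_+\hat S-\Big(3+\frac2d\Big)\sigma(\kappa+e).
\]
Using $0\le\dot C\le2(\kappa-e)\le2|C|$, we get
\[
 \hat K\dot C\ge-4|C|(2Y-d)_+\hat S-\Big(6+\frac4d\Big)\sigma\kappa^2 .
\]
For $d\ge5$ we have $6+4/d<d+2$. So the right side of \eqref{eq:Psi} is
nonnegative.
\end{proof}

\subsection{Two integrands on the outer interval}
On $(\tau,\infty)$ the function $c$ increases strictly, and $\bar c(t)$ is its
average over $(t,\infty)$ with weight $\sigma$. Hence
\[
 \bar c>c,\qquad \dt\bar c=\frac{\sigma(\bar c-c)}\Sigma>0 .
\]
We have $\bar c(\tau)\ge0$, by Lemma~\ref{lem:inner} or because
$S(-\infty)=0$. Thus $\bar c$ and $S$ are positive on $(\tau,\infty)$.

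Put $E=\Sigma(\bar c-c)-AT/Y$. From $\dt(T/Y)=-\Sigma H/Y^2$ we get
$\dot E=-T\dot C$, so
\[
 E=\int_t^\infty T\dot C>0 .
\]
Define
\[
 K^\circ=K-(d+2)\bar c\,T,\qquad
 D^\circ=\Omega v^2\big(3v+(d+2)c\big)+(d+2)\sigma(\bar c-c)^2,
\]
and let $G=K\dot C+(d+2)\dt(\bar cE)$. Then
\begin{equation}\label{eq:G}
 G=K^\circ\dot C+(d+2)E\,\dt\bar c
  =D^\circ+\dt\Big(\frac{AK^\circ}Y\Big).
\end{equation}
The first equality follows from $\dot E=-T\dot C$. For the second,
\eqref{eq:Kdot} gives
\[
 A\,\dt\frac{K^\circ}Y=-\Omega v^2\big(3v+(d+2)c\big)
 -(d+2)\frac{AT}Y\,\dt\bar c .
\]

\begin{lemma}\label{lem:alt}
At every $t>\tau$, at least one of $K^\circ$ and $D^\circ$ is positive.
\end{lemma}
\begin{proof}
Suppose $D^\circ\le0$ at $t$. Since $v>0$, we have $c<0$. At this point set
\[
 k=\frac v{|c|},\qquad \rho=\frac\sigma{\Omega|c|}=\frac{r^2}\phi,\qquad
 \gamma=\frac{\bar c}{|c|},\qquad
 \nu=\frac{\rho N}\mu=n+(2Y-n)(k-1).
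\]
The first three numbers are positive. The assumption reads
\begin{equation}\label{eq:bad}
 \rho(1+\gamma)^2\le k^2\Big(1-\frac{3k}{d+2}\Big).
\end{equation}
By \eqref{eq:tail}, $(d+2-2Y)S-(d+2)\bar c\,T=\bar cY(2m-\mu)$. So
\eqref{eq:K} gives
\begin{equation}\label{eq:Kcirc}
 \frac{K^\circ}{\Omega c^2}
 =k^2+\nu-2\rho(1+\gamma)+\rho\gamma\Big(1+\frac{2m}\mu\Big).
\end{equation}

Case 1: $k\le1$, that is, $b\le0$ at $t$. Let $t_1\ge\tau$ be the smallest
point such that $b\le0$ on $(t_1,t]$. On this interval $c\le b\le0$. By
\eqref{eq:S}, both $S$ and $S-\Omega bc$ are nondecreasing there.

At $t_1$ we have $2S-\Omega bc\ge0$. This is clear if $b(t_1)=0$. It follows
from Lemma~\ref{lem:inner} if $t_1=\tau$ is finite. If $t_1=-\infty$, both
terms tend to zero. Hence $2S\ge\Omega bc=\Omega c^2(1-k)$ at $t$, and
\eqref{eq:tail} gives
\[
 2\rho\gamma=\frac\sigma\Sigma\,\frac{2S}{\Omega c^2}\ge(2Y-d)(1-k).
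\]
Therefore $\nu\ge n-2+2k-2\rho\gamma$. By \eqref{eq:bad} and \eqref{eq:Kcirc},
\[
 \frac{K^\circ}{\Omega c^2}\ge k^2+n-2+2k-2\rho(1+2\gamma)\ge n-2+2k-k^2>0 .
\]

Case 2: $k>1$, that is, $b>0$ at $t$. Let $Z=N-\mu$. By \eqref{eq:wr},
\begin{equation}\label{eq:Z}
 \dot Z=\omega Pv-2\mu,\qquad Z(-\infty)=0 .
\end{equation}
Now let $t_1$ be the last point of $[-\infty,t]$ at which $Z\ge0$.

We claim that $t_1\ge\tau$. If not, then $\tau$ is finite and $Z<0$ on
$[\tau,t]$. The definition of $N$ and \eqref{eq:wr} give
\[
 nYv=r^2+\frac Z\omega+2Y(n-Y)b,\qquad
 \dt(Yb)=Yv-Hb+\frac Z\omega .
\]
Consequently
\[
 n\,\dt(Yb)=r^2+(n+1)\frac Z\omega-Pb,
\]
and this is at most $r^2$ wherever $b\ge0$ in $[\tau,t]$. Since $b(\tau)<0$,
we may integrate from the last zero of $b$ and obtain $2nYb\le r^2$ at $t$.
Then $nYv\le2r^2$, which means $\rho\ge nk/2$. But \eqref{eq:bad} implies
$\rho\le(d+2)k/12<nk/2$. This proves the claim.

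Put $m_1=\int_{t_1}^t\mu$. Since $v>0$ after $t_1$, \eqref{eq:Z} gives
$Z(t)\ge-2m_1$. Thus
\[
 \nu\ge\rho\Big(1-\frac{2m_1}\mu\Big).
\]
Since $S(t_1)\ge0$ and $|c|$ decreases on $(t_1,t)$, we have at $t$
\[
 S\ge|c|\int_{t_1}^t\sigma\ge\frac{|c|}2(dm_1-\mu).
\]
By \eqref{eq:tail}, $\mu+2m\ge4\Sigma/d$. Hence
\[
 \gamma\Big(1+\frac{2m}\mu\Big)\ge\frac{4S}{d|c|\mu}\ge\frac{2m_1}\mu-\frac2d .
\]
The terms containing $m_1$ cancel in \eqref{eq:Kcirc}, and we find
\[
 \frac{K^\circ}{\Omega c^2}\ge k^2-\rho\Big(1+\frac2d+2\gamma\Big).
\]
For $k>1$, \eqref{eq:bad} gives $k^2\ge\frac{d+2}{d-1}\rho(1+\gamma)^2$. So
the right side is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
At points of $(\tau,\infty)$ where $K^\circ\ge0$, the first formula in
\eqref{eq:G} gives $G>0$. Let $I$ be a component of
$\{t>\tau:K^\circ<0\}$. The function $AK^\circ/Y$ tends to zero at both ends
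of $I$. Indeed, at a finite endpoint either $K^\circ$ or $A$ vanishes. At
$-\infty$ the function is $O(r^{d-4})$, and at $+\infty$ it decays
exponentially. The second formula in \eqref{eq:G} and Lemma~\ref{lem:alt} give
$\int_IG=\int_ID^\circ>0$.

As $G$ is integrable, we conclude that $\int_\tau^\infty G>0$, that is,
\[
 \int_\tau^\infty K\dot C\dd t>(d+2)\,\bar cE\big|_{t=\tau}.
\]
If $\tau=-\infty$, the right side is zero. Otherwise $A(\tau)=0$, so
$\bar cE=S(\bar c-c)$ at $\tau$, and we add \eqref{eq:inner}. In both cases
$\int_\R K\dot C\dd t>0$. Now apply \eqref{eq:curv}.
\end{proof}

\section{\texorpdfstring{Positive curvature for $2\le d\le4$}{Positive curvature for d = 2, 3, 4}}\label{sec:low}

\begin{theorem}\label{thm:low}
If $2\le d\le4$, $1+4/d<q<p$ and $M'(\lambda)=0$, then $M''(\lambda)>0$.
\end{theorem}

In these dimensions a polynomial inequality replaces Lemma~\ref{lem:alt}. When
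$w(0)\le0$, we first add to $w$ a multiple of the generator of the dilations
that preserve the mass. Let $\theta=1,\,2,\,12/5$ for $d=2,\,3,\,4$,
respectively.

\begin{lemma}\label{lem:poly}
Let $\xi\in\mathcal X$. Wherever $c_\xi<0$, $v_\xi\ge0$ and $\sigma_\xi\ge0$, we have
\[
 D_\xi+\theta\,\dt(\Omega b_\xi c_\xi^2)\ge0 .
\]
\end{lemma}
\begin{proof}
Put $k=v_\xi/|c_\xi|$. By \eqref{eq:wr}, the left side equals
$\Omega|c_\xi|^3\Pi_d(k)+(d+2-\theta)\sigma_\xi c_\xi^2$, where
\[
 \Pi_d(k)=k^2(3k-d-2)+\theta(n+3k-2k^2).
\]
Explicitly,
\[
 \Pi_2=3k(k-1)^2,\qquad \Pi_3=3k(k-1)(k-2)+2,\qquad
 \Pi_4=3(k-2)^2\big(k+\tfrac25\big).
\]
Each is nonnegative for $k\ge0$. For $\Pi_3$, use $(k-1)(2-k)\le1/4$ on $[1,2]$.
\end{proof}

Define
\[
 \mathcal C(\xi)=-\int_{\R^d}\big(f''(u)\xi^3+3F_\xi'(u)\xi^2\big)\dd x ,
\]
so that $M''(\lambda)=2\mathcal C(w)$. Put $\epsilon=4/d$ and
$\Lambda=u+\frac2d\dot u$. Then
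\[
 \int u\Lambda\dd x=0,\qquad L\Lambda=\ell u,\qquad \ell=\epsilon g-g_1 .
\]

\begin{lemma}\label{lem:shift}
The function $s\mapsto\mathcal C(w+s\Lambda)$ is nonincreasing on $[0,\infty)$.
\end{lemma}
\begin{proof}
All integrals in this proof are over $\R^d$. For $\xi,\zeta\in\mathcal X$,
\[
 \tfrac13\mathcal C'(\xi)\zeta
 =-\int\big(f''\xi^2\zeta+F_\zeta'\xi^2+2F_\xi'\xi\zeta\big).
\]
For $\zeta=u$ this equals $-2\int uF_\xi'\xi$, since $F_u'=-uf''$. Testing
$L\xi=F_\xi$ with $\dot\xi+\frac n2\xi$ gives
\[
 \frac12\int\xi^2(f''\dot u+2f')
 =-\int\xi\Big(F_\xi'\dot u+\frac{d+2}2F_\xi\Big).
\]
So for $\zeta=\dot u$ it equals $(d+2)\int\xi F_\xi$.

Take $\xi_s=w+s\Lambda$. Then $F_{\xi_s}=u(s\ell-1)$ and $\int u\xi_s=0$. Also
$\langle L\Lambda,w\rangle=-\int u\Lambda=0$. By \eqref{eq:g2},
\[
 u\ell'(u)=(\alpha+\beta-\epsilon)\ell+(\alpha-\epsilon)(\beta-\epsilon)g
 +\alpha\beta\lambda .
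\]
It follows that
\begin{align*}
 \frac13\frac{\mathrm d}{\mathrm ds}\mathcal C(\xi_s)
 &=s\int u\xi_s\big(\epsilon\ell-2u\ell'(u)\big)\\
 &=-(2\alpha+2\beta-3\epsilon)s^2\langle L\Lambda,\Lambda\rangle
   -2s(\alpha-\epsilon)(\beta-\epsilon)\int f(u)\xi_s .
\end{align*}
Here $\beta>\alpha>\epsilon$. From $L\dot u=2f(u)$ and the Pohozaev identity,
\begin{equation}\label{eq:fxi}
 \int f(u)\xi_s=\frac d4M+\frac{2s}d\int|\nabla u|^2 ,
\end{equation}
which is positive for $s\ge0$.

It remains to see that $\langle L\Lambda,\Lambda\rangle\ge0$. In \cite{BL} for
$d\ge3$ and \cite{BGK} for $d=2$, a positive solution is obtained by
minimizing the Dirichlet integral while the integral of the primitive of $f$
is held fixed. By (F1) this solution is $u$. The second-order condition gives
$\langle L\zeta,\zeta\rangle\ge0$ for $\zeta\in\mathcal X$ with
$\int f(u)\zeta=0$. By \eqref{eq:fxi} we may take $\zeta=\xi_s$ for some
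$s<0$. Finally,
$\langle L\xi_s,\xi_s\rangle=s^2\langle L\Lambda,\Lambda\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Case 1: $A_o\le0$. Let $\delta=-A_o$ and $\xi=w+\delta\Lambda$. Then
$\xi(0)=0$, so $c_\xi$ and $v_\xi$ are bounded near the origin. By
Proposition~\ref{prop:concave}, $v_\xi=(A-A_o)H/Y^2>0$. The limit of $c_\xi$
at infinity is positive.

We check that $\sigma_\xi=\sigma(1-\delta\ell)\ge0$. Concavity gives
$\phi\le A_o-C_oY$. Integrating against $\mu$ gives $A_o\ge\frac d2C_o$. Since
$h$ vanishes at the origin,
\[
 1-\delta\ell(u(0))=\epsilon\,g(u(0))\Big(A_o-\frac d2C_o\Big)\ge0 .
\]
The function
$\ell=(\epsilon-\alpha)u^\alpha+(\beta-\epsilon)u^\beta-\epsilon\lambda$ is
convex in $u^\alpha$ and negative at $u=0$. Hence $\delta\ell\le1$ along the
whole profile.

By Lemma~\ref{lem:poly}, the integral of $D_\xi$ over $\{c_\xi<0\}$ is
nonnegative, because $\Omega b_\xi c_\xi^2$ vanishes at both ends of this
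interval. Elsewhere $D_\xi>0$. Since $B_\xi\to0$ at $\pm\infty$,
Lemmas~\ref{lem:cubic} and~\ref{lem:shift} give
\[
 \tfrac12M''(\lambda)=\mathcal C(w)\ge\mathcal C(\xi)
 =|\mathbb S^{d-1}|\int_\R D_\xi\dd t>0 .
\]

Case 2: $A_o>0$. Now $v>0$ and $S>0$ on $\R$, and $c$ has a single zero $t_0$.
Integrating \eqref{eq:Kdot} from infinity shows that $K>0$ on $[t_0,\infty)$.
Also $K>0$ near $-\infty$. If $K$ has no zero, \eqref{eq:curv} finishes the proof.

Otherwise let $t_1<t_0$ be its first zero. We integrate \eqref{eq:KD}, using
Lemma~\ref{lem:poly} on $(t_1,t_0)$ and $D>0$ on $(t_0,\infty)$. This gives
\[
 \int_{t_1}^\infty K\dot C\dd t
 >|c|\big((d+2)S-\theta\,\Omega bc\big)\Big|_{t=t_1}.
\]
The right side is positive if $b(t_1)\ge0$. Suppose $b(t_1)<0$. Near $-\infty$
we have $b\sim A_o/Y>0$. By \eqref{eq:S}, $S-\Omega bc$ increases from the
last zero of $b$ before $t_1$. So $\Omega bc\le S$ at $t_1$, and the right
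side is again positive. As $K>0$ before $t_1$, \eqref{eq:curv} gives
$M''(\lambda)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:high} and~\ref{thm:low} give the first assertion. So for
$q>1+4/d$ the continuous function $M'$ passes from negative to positive values
at each of its zeros. It cannot have two of them. For $q\le1+4/d$ it has none,
by (F4).
\end{proof}

\section{Solution counts and energy minimizers}

\begin{theorem}\label{thm:count}
Let $d\ge2$, $1+4/d<q<p$ and $a_0=M(0+)\in(0,\infty]$. Exactly one of the
following holds.
\begin{enumerate}
\item There is $\lambda_c$ such that $M'<0$ on $(0,\lambda_c)$,
$M''(\lambda_c)>0$, and $M'>0$ on $(\lambda_c,\lambda_*)$. With
$a_c=M(\lambda_c)$, the number of solutions of \eqref{eq:main} with
$\lambda>0$ is
\[
\begin{array}{c|cccc}
 a&(0,a_c)&\{a_c\}&(a_c,a_0)&[a_0,\infty)\\\hline
 \text{solutions}&0&1&2&1
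\end{array}
\]
The last column is empty unless $d\ge5$ and $q>q_S$.
\item $M'>0$ on $(0,\lambda_*)$. There is one solution with $\lambda>0$ for
$a>a_0$ and none for $a\le a_0$.
\end{enumerate}
The first alternative holds whenever $d\le6$ or $q\le q_S$. For $d\ge7$ and
$q>q_S$, the first holds if $M'(0+)<0$ and the second holds if $M'(0+)>0$.
\end{theorem}
\begin{proof}
If $M'$ has a zero, Theorem~\ref{thm:main} gives the signs in the first
alternative. If it has none, then $M'>0$ by (F2). The sign of $M'$ near zero
distinguishes the two cases, so (F3) gives the last assertions. The counts
follow from (F1) and $M(\lambda_*-)=\infty$.
\end{proof}

In particular, the minimum found in \cite{Haj} for $d\ge7$ and $q$ just above
$q_S$ is the only critical point.

\begin{theorem}\label{thm:min}
Let $d\ge2$, $1<q<p$ and $a>0$. Up to translations and constant phases,
$\mathcal E$ has at most one minimizer on
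$\{\psi\in H^1\cap L^{p+1}:\int|\psi|^2\dd x=a\}$.
\end{theorem}
\begin{proof}
Up to these symmetries, every minimizer is $u_\lambda$ for some
$\lambda\in(0,\lambda_*)$ \cite{LRN}. The second-order condition says that
$L\ge0$ on the orthogonal complement of $u_\lambda$.

Suppose $M'(\lambda)<0$. Then $w$ is not in this complement and
$\langle Lw,w\rangle=-M'(\lambda)/2>0$. Moreover $\langle Lw,\zeta\rangle=0$
for every $\zeta$ in the complement. Hence $L\ge0$ on all of $H^1$. This is
impossible, because the zero mode $\partial_{x_1}u_\lambda$ changes sign and
cannot be a lowest eigenfunction.

Thus $M'(\lambda)\ge0$. By Theorem~\ref{thm:count} and (F4), $M$ is injective
on $\{M'\ge0\}$. So $a$ determines $\lambda$.
\end{proof}

\end{document}
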